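\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Gravitational wave detection by an electron plasma wave\\ held almost at rest in a long pipe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cold electron plasma in a long pipe has been proposed as a detector of gravitational waves (GW). Later proposals with trapped charges have a signal that falls rapidly as the GW frequency $\omega$ is lowered. We show that the plasma can avoid this loss. The deformation of the pipe by the GW is equivalent to a quadrupole voltage on its wall. If soft and stiff rings alternate along the pipe, this voltage drives a wave that is fast in the rotating plasma but almost at rest in the laboratory. We solve the linear cold-fluid problem exactly. The Fisher information on the strain stays finite as $\omega$ decreases, whereas we prove that it is $O(\omega^4)$ for any trapped charges in thermal equilibrium that feel only the tidal force. For a two-meter design with an assumed quality factor of $10^5$, the projected strain reach at 10 kHz is about 60 times better than that of the largest proposed ion crystal.
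\end{abstract}

\noindent{\it PACS numbers}: 04.80.Nn, 52.27.Jt, 52.35.Fp

\section{Introduction}

A resonant detector converts a GW into an oscillation of matter \cite{Weber}. Jalili, Takook and Rouhani suggested using a column of electrons for this purpose \cite{JTR}. Mehdizadeh, Jalili and Takook chose parameters for that apparatus and estimated that a GW of shear $\sigma=10^{-11}$ would lift electrons over the end barriers \cite{MJT}. Their estimate includes neither noise nor the elasticity of the pipe.

More recent work uses one electron in a Penning trap \cite{IK}, planar ion crystals with quantum-enhanced readout \cite{IKNT,NT}, or arrays of ions \cite{KT}. The charges are driven by the tidal force or by the field that the GW induces in an unshielded magnet. Both couplings contain a factor $\omega^2$. The strongest published projection for trapped charges known to us is that of \cite{IKNT}, for $10^8$ ions. It covers 10 kHz to 10 MHz and worsens as $\omega^{-3/2}$ towards the lower end.

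Here the plasma is driven by the motion of the electrodes in its own electric field, a coupling with no factor $\omega^2$. We combine this with a mode whose laboratory frequency is $\omega$, but whose frequency in the plasma is close to $2\Omega\gg|\omega|$, where $\Omega$ is the rotation frequency. Our main result is that, without damping, the Fisher information on the strain after a time $t$ obeys
\begin{equation}
\mathcal F\ \ge\ 2\kappa\,\eta_1^2\,\frac{W\Omega^2t^2}{\Theta}.\label{main}
\end{equation}
Here $W$ is the electrostatic energy inside the column, $\Theta\simeq k_BT$ is the thermal energy of the mode, and $\kappa$ and $\eta_1$ are explicit numbers of order unity. Charges in thermal equilibrium that feel only the tidal force satisfy instead $\mathcal F\le\omega^4It^2/4k_BT$, where $I$ is the second moment of their mass distribution.

Several ingredients are known. The waves are those of Trivelpiece and Gould, in the rotating form treated by Davidson \cite{TG,Davidson}. Waves at rest in the laboratory are familiar as a cause of transport by static field errors \cite{Keinigs,Heinzen}. Moving conductors in GW detectors are treated in \cite{RSS,GKM}. Rotation and frequency conversion are used in heterodyne antennas and pumped cavities \cite{BZR,PPR}, and the rotational Doppler shift appears in \cite{IKNT}. Our contribution is to use the stationary plasma wave as a frequency converter for the GW, with no applied pump, and to calculate and bound its sensitivity.

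Section 2 constructs the mode. Section 3 finds the energy it receives from the GW and proves (\ref{main}). Section 4 proves the tidal bound and includes noise. Section 5 fixes the parameters and compares the result with earlier proposals.

\section{Steady state and oscillations of the electrons in the absence of the GW}

A uniform column of radius $R$, density $n$ and total mass $M$ lies in a conducting pipe of radius $a>R$ and length $\ell$, in an axial field $B$. We put $q=R^2/a^2$. As in \cite{MJT}, the fluid is cold and the axial wave numbers are multiples of $2\pi/\ell$; we ignore end effects. We use the nonrelativistic, electrostatic equations, which require $(\omega_pR/c)^2\ll1$ and $|\omega|\ell/c\ll1$. The word ``exact'' refers to this model, at first order in the strain.

Let $\psi$ be the electric potential energy of an electron divided by its mass $m$. The acceleration is $-\nabla\psi+\omega_c\hat z\times{\bf v}$, where $\omega_c$ is the cyclotron frequency. With $\omega_p$ the plasma frequency, the steady state has
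\begin{equation}
\psi_0'=-\frac{\omega_p^2r}{2}\ \ (r<R),\qquad
\psi_0'=-\frac{\omega_p^2R^2}{2r}\ \ (r>R),\qquad
2\Omega(\omega_c-\Omega)=\omega_p^2 .\label{eq}
\end{equation}
The voltage between the axis and the edge, and the field energy inside the column, are
\begin{equation}
V_0=\frac{m\omega_p^2R^2}{4e},\qquad W=\frac{M\omega_p^2R^2}{16}.
\end{equation}

In the frame rotating at $\Omega$, the steady forces cancel throughout the column. A displacement $\zeta$ and the potential perturbation $\chi$ therefore satisfy
\begin{equation}
\ddot\zeta-\omega_v\,\hat z\times\dot\zeta=-\nabla\chi,\qquad
\nabla^2\chi=\omega_p^2\,\nabla\cdot(\theta\zeta),\label{lin}
\end{equation}
where $\omega_v=\omega_c-2\Omega$, and $\theta$ equals 1 in the column and 0 outside.

Take the laboratory form $\chi(r)\cos kz\,e^{i(2\phi-\omega t)}$. Its frequency in the rotating frame is
\begin{equation}
w=\omega-2\Omega .
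\end{equation}
Solving the first equation of (\ref{lin}) gives the components of the divergence-free vector ${\bf d}=\nabla\chi-\omega_p^2\theta\zeta$ in the column:
\[
d_r=\epsilon_\perp\partial_r\chi+\frac{2\epsilon_\times}{r}\chi,\qquad
d_\phi=i\Big(\frac{2\epsilon_\perp}{r}\chi+\epsilon_\times\partial_r\chi\Big),\qquad
d_z=\epsilon_z\partial_z\chi,
\]
\begin{equation}
\epsilon_\perp=1+\frac{\omega_p^2}{\omega_v^2-w^2},\qquad
\epsilon_\times=\frac{\omega_p^2\,\omega_v}{w(\omega_v^2-w^2)},\qquad
\epsilon_z=1-\frac{\omega_p^2}{w^2}.
\end{equation}
Hence $\chi\propto J_2(xr/R)$ for $r<R$, with $x^2=-k^2R^2\epsilon_z/\epsilon_\perp$.

In the gap, $\chi(r)=\chi(R)u(r)+\chi(a)v(r)$. Here $u$ and $v$ are the combinations of $I_2(kr)$ and $K_2(kr)$ with $u(R)=v(a)=1$ and $u(a)=v(R)=0$. Define
\[
A=-Ru'(R),\qquad P=-au'(a)=Rv'(R),
\]
where the last equality follows from the Wronskian. Both numbers are positive. At $k=0$ they are
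\begin{equation}
A_0=2\,\frac{1+q^2}{1-q^2},\qquad P_0=\frac{4q}{1-q^2},\qquad P_0^2=A_0^2-4 .
\end{equation}
Continuity of $\chi$ and $d_r$ at $r=R$ gives
\begin{equation}
\chi(R)=\frac{P}{D}\,\chi(a),\qquad
a\chi'(a)=\Big(av'(a)-\frac{P^2}{D}\Big)\chi(a),\label{resp}
\end{equation}
\begin{equation}
D(w,k)=\epsilon_\perp\frac{xJ_2'(x)}{J_2(x)}+2\epsilon_\times+A .\label{D}
\end{equation}
The zeros of $D$ are free modes.

We now show that a mode can be placed at an arbitrarily low laboratory frequency. Suppose that
\begin{equation}
0<\Omega<\omega_c/4,\qquad \omega\le0,\qquad |w|=2\Omega+|\omega|<\min(\omega_p,\omega_v).\label{range}
\end{equation}
The first condition selects the slow rotation with $2\omega_p^2/\omega_c^2<3/4$. By (\ref{eq}) it implies $2\Omega<\min(\omega_p,\omega_v)$, so every sufficiently small $|\omega|$ is allowed. A negative $\omega$ means that the pattern turns against the plasma.

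In this range $\epsilon_\perp>0>\epsilon_z$, so $x$ is real and proportional to $k$. Since $|w|(\omega_v+|w|)\ge2\Omega\omega_c>\omega_p^2$,
\begin{equation}
D(w,0)=\frac{4}{1-q^2}-\frac{2\omega_p^2}{|w|(\omega_v+|w|)}>2 .
\end{equation}
On the other hand, $D\to-\infty$ as $x$ increases to the first positive zero of $J_2$. Thus \emph{for every $\omega$ in (\ref{range}) there is a $k>0$ with $D(w,k)=0$ and $x$ below that zero}. Both statements about $D$ hold uniformly as $\omega\to0$, so the root stays away from the two ends of this interval. We fix this $k$ and let the pipe contain a whole number of periods $2\pi/k$.

\section{The energy transferred to the electrons by the GW}

\paragraph{The drive.}
Consider a circularly polarized wave along the axis, with $h_{xx}=-h_{yy}=h\cos\omega t$ and $h_{xy}=h\sin\omega t$. The sign of $\omega$ labels the helicity. In the proper frame of the detector, the tidal potential is
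\[
\psi_g=\tfrac14\,\omega^2h\,r^2e^{i(2\phi-\omega t)} .
\]

Let the pipe be a stack of mechanically independent, nonmagnetic conducting rings. The radial displacement of their inner surface is
\begin{equation}
\xi=\tfrac12\,\eta(z)\,h\,a\,e^{i(2\phi-\omega t)} ,
\end{equation}
where $\eta=1$ for free fall and $\eta=0$ for a rigid ring. In this section the rings are heavy, so that $\eta$ is prescribed.

A ring with one quadrupole resonance $\omega_m$ has $\eta=\eta_\infty\omega^2/(\omega^2-\omega_m^2)$. For a thin inextensible ring, projecting the free-fall pattern $(\cos2\phi,-\sin2\phi)$ onto the mode $(\cos2\phi,-\frac12\sin2\phi)$ gives $\eta_\infty=6/5$. Soft rings, with $\omega_m<|\omega|$, and stiff rings, with $\omega_m>|\omega|$, thus differ in $\eta$ by an amount of order unity. Let $\eta_1$ be the coefficient of $\cos kz$ in $\eta(z)$. Alternating rings of length $\pi/k$ with $\eta=1$ and $\eta=0$ give $\eta_1=2/\pi$.

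The Lorentz force along a moving conducting ring must vanish on its displaced surface:
\[
-\frac1a\,\partial_\phi\big(\delta\psi+\xi\psi_0'\big)+\omega_c\dot\xi=0 .
\]
Using (\ref{eq}), we get $\delta\psi(a)=\xi\,(\omega_p^2R^2/2a-\omega\omega_ca/2)$. Because $\psi_g$ is harmonic, the sum $\chi=\delta\psi+\psi_g$ obeys the unforced equations (\ref{lin}). The whole effect of the GW is then the boundary value
\begin{equation}
\chi(a,z)=\frac h4\Big[\eta(z)\big(\omega_p^2R^2-\omega\omega_ca^2\big)+\omega^2a^2\Big]e^{i(2\phi-\omega t)} .\label{wall}
\end{equation}
The three terms come from the motion of the wall in the space-charge field, its motion in the magnetic field, and the tidal force. As a check, take an empty pipe with $\eta=1$. Then $\chi=h(\omega^2-\omega\omega_c)r^2/4$, and a test electron can follow the free-fall displacement $\frac12h_{ij}x_j$, as the equivalence principle requires.

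Only the $\cos kz$ part of (\ref{wall}) couples to our mode. Its amplitude $\chi_1$ corresponds to a voltage
\begin{equation}
U=\frac me\,\chi_1=\eta_1\,\mu\,V_0\,h,\qquad
\mu=1-\frac{\omega\omega_ca^2}{\omega_p^2R^2}\ge1 .\label{U}
\end{equation}

\paragraph{The response.}
Write $\chi=\chi_s+\chi_e$, where $\chi_e$ is harmonic and $\chi_s$ vanishes on the wall. Define $\mathcal K\zeta=\nabla\chi_s$ and $\mathcal G=-\omega_v\hat z\times$. Then
\[
\ddot\zeta+\mathcal G\dot\zeta+\mathcal K\zeta=-\nabla\chi_e .
\]
Let $\langle f,g\rangle=\int_0^Rf^*\!\cdot g\,r\,dr$, with the common angular and axial factors removed. Integration by parts gives
\[
\langle\zeta,\mathcal K\tilde\zeta\rangle=\omega_p^{-2}\int_0^a\nabla\chi_s^*\cdot\nabla\tilde\chi_s\,r\,dr .
\]
So $\mathcal K$ is symmetric and nonnegative, while $\mathcal G$ is antisymmetric. The free motion is therefore unitary in the energy norm $\langle\dot\zeta,\dot\zeta\rangle+\langle\zeta,\mathcal K\zeta\rangle$.

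Let $(\zeta_0,\chi_0)$ be our mode, with rotating-frame frequency $w_0$ and $\chi_0(R)=1$. Put
\[
\mathcal N=w_0^2\langle\zeta_0,\zeta_0\rangle+\langle\zeta_0,\mathcal K\zeta_0\rangle,\qquad
\alpha=iw_0\langle\zeta_0,\dot\zeta\rangle+\langle\zeta_0,\mathcal K\zeta\rangle .
\]
The component of the motion along the mode is $\alpha/\mathcal N$. Green's identity gives $\omega_p^2\langle\zeta_0,\nabla\chi_e\rangle=-a\chi_0'(a)\chi(a)=P\chi(a)$. Differentiating $\alpha$ and using $\mathcal K\zeta_0=w_0^2\zeta_0+iw_0\mathcal G\zeta_0$, we find
\begin{equation}
\dot\alpha+iw_0\alpha=-\frac{iw_0P}{\omega_p^2}\,\chi_1e^{-iwt}.\label{alpha}
\end{equation}
By (\ref{alpha}), the forced value of $\chi(R)$ has the pole $w_0P\chi_1/[\omega_p^2\mathcal N(w-w_0)]$. Comparison with (\ref{resp}) shows that $\omega_p^2\mathcal N=w\,\partial_wD$ at the root. We define
\begin{equation}
\kappa=\frac{P^2}{\omega_p^2\mathcal N}=\frac{P^2}{w\,\partial_wD}>0 .\label{kappa}
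\end{equation}
By continuity and the uniformity noted in Section 2, $\kappa$ stays above a positive constant as $\omega\to0$. The constant depends only on $q$ and $\Omega/\omega_c$.

On resonance, $|\alpha|=|wP\chi_1|t/\omega_p^2$. The energy of the real oscillation in the rotating frame is $M|\alpha|^2/4R^2\mathcal N$, that is,
\begin{equation}
E=\tfrac14\,\kappa\,\eta_1^2\mu^2\,Ww^2h^2t^2 .\label{E}
\end{equation}

A trapped plasma reaches thermal equilibrium in its rotating frame \cite{DO}. The mode is then an oscillator with mean energy $\Theta=\frac12\hbar|w|\coth(\hbar|w|/2k_BT)$. The GW shifts one quadrature of this Gaussian state by an amount proportional to $h$, with (shift)$^2$/variance $=2E/\Theta$. Measuring that quadrature gives the Fisher information
\begin{equation}
\boxed{\ \mathcal F=\frac{\kappa\,\eta_1^2\mu^2\,Ww^2t^2}{2\Theta}\ }\label{F}
\end{equation}
and the strain error $\mathcal F^{-1/2}$. Since $\mu\ge1$ and $|w|\ge2\Omega$, this proves (\ref{main}).

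\paragraph{The coupling constant.}
Let $\delta=\omega_p/\omega_c$ and $|\omega|/\Omega$ be small, with $q$ fixed. Up to errors $O(\delta^2+|\omega|/\Omega)$,
\[
D=y(x)+\frac{4\Omega}{w}+A_0,\qquad
y=\frac{xJ_2'}{J_2}=2-\frac{xJ_3}{J_2},\qquad x=\frac{kR\omega_p}{|w|}.
\]
Bessel's equation gives $xy'=4-x^2-y^2$. This is negative below the first zero of $J_2$, so the root is simple. At $w=-2\Omega$ the root has $y=2-A_0$, and $w\partial_wD=-xy'+2$. Therefore
\begin{equation}
\frac{xJ_3(x)}{J_2(x)}=A_0,\qquad k=\frac{2\Omega x}{\omega_pR},\qquad
\kappa=\frac{A_0^2-4}{x^2+(A_0-2)^2-2}.\label{simple}
\end{equation}
For $q=1/2$ we have $A_0=10/3$, $x\simeq3.64$ and $\kappa\simeq0.55$.

No other quadrupole mode couples much more strongly. For any mode, at any density, Dirichlet's principle gives
\[
\omega_p^2\mathcal N\ \ge\int_0^a|\nabla\chi_0|^2r\,dr\ \ge\Big(A+\frac{kRI_2'(kR)}{I_2(kR)}\Big)|\chi_0(R)|^2\ \ge(A_0+2)|\chi_0(R)|^2 .
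\]
The maximum principle for $u$ gives $P\le P_0$. Hence $\kappa\le A_0-2$ for every wave number and radial order. At $q=1/2$ our mode attains 41\% of this limit.

\section{The limit for tidal detectors and the effect of noise}

\paragraph{A many-body bound.}
Consider any number of nonrelativistic charges, with arbitrary static fields and position-dependent interactions, described by a Hamiltonian $H$. Let their state be $\rho\propto e^{-\beta K}$, where $K=H-\Omega L_z$ and $\beta=1/k_BT$. If $\Omega\neq0$, assume that $[H,L_z]=0$. Let the GW add $hV(t)$ to $H$, where $V$ depends only on the positions.

To first order, the state in the interaction picture changes by $-ih[G,\rho]$, with $G=\hbar^{-1}\int_0^tV_I(t')dt'$. The Fisher information of any measurement is at most $\|G\|^2$, where \cite{BC}
\[
\|X\|^2=2\sum_{i,j}\frac{(p_i-p_j)^2}{p_i+p_j}\,|X_{ij}|^2 ,
\]
and $p_i$ are the eigenvalues of $\rho$. As in \cite{Hauke}, write $(p_i-p_j)/(p_i+p_j)=\tanh[\beta(K_j-K_i)/2]$. Since $|\tanh s|\le|s|$,
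\[
\|V\|^2\le\beta\sum_{i,j}(p_i-p_j)(K_j-K_i)|V_{ij}|^2
=\beta\big\langle[V,[K,V]]\big\rangle
=\beta\hbar^2\sum_b\frac{\langle|\nabla_bV|^2\rangle}{m_b}.
\]
Here $b$ labels the particles. Only the terms of $K$ that are quadratic in the momenta survive in the double commutator. The seminorm $\|\cdot\|$ is unchanged by the free evolution, which commutes with $\rho$. The triangle inequality therefore gives
\begin{equation}
\mathcal F\le\frac{t^2}{k_BT}\,\max_{t'\le t}\sum_b\frac{\langle|\nabla_bV(t')|^2\rangle}{m_b}.\label{gen}
\end{equation}

For a tidal force of any direction and polarization, $|\nabla_bV|\le m_b\omega^2|{\bf x}_b|/2$. Hence
\begin{equation}
\mathcal F_{\rm tidal}\le\frac{\omega^4It^2}{4k_BT},\qquad I=\sum_bm_b\langle|{\bf x}_b|^2\rangle .\label{tidal}
\end{equation}
This holds for every trap shape, rotation frequency, mode and final measurement. For our column $I\simeq M\ell^2/12$. With $\Theta\simeq k_BT$, Eq.~(\ref{main}) exceeds the tidal limit of the same electrons by the factor
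\begin{equation}
6\kappa\eta_1^2\left(\frac{\omega_p\Omega R}{\omega^2\ell}\right)^2 .\label{gain}
\end{equation}

Equation (\ref{gen}) also limits the new coupling. Let $|\eta|\le1$ and $\omega\to0$. The maximum principle gives $|\chi_e|\le h\omega_p^2R^2/4$, and the interior estimate for harmonic functions gives $|\nabla\chi_e|\le3\max|\chi_e|/(a-R)$ in the column. Any equilibrium of these electrons in $r\le R$, under this drive, thus has
\[
\mathcal F\le\frac{9R^2}{(a-R)^2}\,\frac{W\omega_p^2t^2}{k_BT}.
\]
At fixed $q$ and $\Omega/\omega_c$, the ratio $\Omega/\omega_p$ is fixed. In the classical regime, (\ref{main}) therefore attains this bound up to a constant factor.

\paragraph{Damping and readout.}
We read out the image charge on sectors of the wall, instead of counting escaped electrons. Let $\mathcal Q$ be the mode's contribution to the charge conjugate to $U$, and let $\omega_0=w_0+2\Omega$. The pole of (\ref{resp}) gives $\mathcal Q=Cw_0U/(\omega_0-\omega)$, and the mode energy is $|\mathcal Q|^2/2C$, where
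\[
C=\frac{\kappa W}{2V_0^2}\qquad\big(=\tfrac\pi2\,\varepsilon_0\ell\kappa\ \text{ in SI units}\big).
\]

The cold fluid has no dissipation, so we introduce an amplitude damping rate $\gamma=|w|/2Q$ as a parameter. Near resonance,
\begin{equation}
\dot{\mathcal Q}+(i\omega_0+\gamma)\mathcal Q=iwC\big(Ue^{-i\omega t}+U_n\big),\qquad
\langle U_n(t)U_n^*(t')\rangle=\frac{4\gamma\Theta}{Cw^2}\,\delta(t-t').\label{lang}
\end{equation}
The noise strength is fixed by $\langle|\mathcal Q|^2\rangle/2C=\Theta$. Matched filtering over a time $t\gg1/\gamma$ estimates $U$ with variance $2\gamma\Theta/Cw^2t$. By (\ref{U}), the strain error is
\begin{equation}
\delta h=\left(\frac{2\Theta}{\kappa\,\eta_1^2\mu^2\,W|w|\,Q\,t}\right)^{1/2}.\label{dh}
\end{equation}
A nonrotating resonator with the same $C$, $V_0$, $T$ and $Q$ would have $|\omega|$ in place of $|w|\simeq2\Omega$.

Seen from the wall, (\ref{lang}) is a series resonant circuit. Its resistance $\mathcal R$, and the temperature at which that resistance would produce the noise $U_n$, are
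\begin{equation}
\mathcal R=\frac{\gamma}{C\omega w},\qquad T_{\rm eff}=\frac{\Theta}{k_B}\,\frac{\omega}{w}.
\end{equation}
Both are positive because $\omega<0$, so a resistive wall damps this mode. A noise-matched amplifier of noise temperature $T_N$ multiplies $\delta h^2$ by $1+T_N/T_{\rm eff}$. An electrode resistance $\mathcal R_e$ at temperature $T$ adds $\mathcal R_eT/\mathcal RT_{\rm eff}$ to that factor.

The force of the plasma on rings of finite mass shifts $\omega_0$ and $\gamma$ on the left of (\ref{lang}), but does not change the ratio of the two terms on the right. The Brownian motion of the rings does add noise. For a set of rings with effective mass $m_r$, resonance $\omega_m$ and loss angle $\varphi$, the displacement spectrum away from resonance is \cite{Saulson}
\begin{equation}
S_\xi=\frac{4k_BT\omega_m^2\varphi}{m_r|\omega|(\omega^2-\omega_m^2)^2}.\label{brown}
\end{equation}
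For unit contrast in $\eta$, it adds $2S_\xi/a^2t$ to $\delta h^2$.

\section{Discussion and conclusions}

Equation (\ref{dh}) shows how to choose the parameters. The voltage $V_0$ and the rotation frequency should be large, and the ring period should satisfy (\ref{simple}). At a given density this calls for a moderate magnetic field and slow-branch rotation, in contrast to the strong field and fast branch chosen in \cite{MJT}.

We keep the values $n=10^{10}\,{\rm cm}^{-3}$ and $\ell=200$ cm of \cite{MJT}. We take $a=2$ cm, $q=1/2$, $B=3$ kG, $T=4$ K and $\eta_1=2/\pi$. The formulas above give
\begin{gather*}
\omega_p=5.6\times10^9\,{\rm s}^{-1},\qquad \Omega=3.0\times10^8\,{\rm s}^{-1},\qquad 2\pi/k\simeq23\ {\rm cm},\\
V_0=9.0\ {\rm kV},\qquad W=4.6\ {\rm mJ},\qquad C=15\ {\rm pF}.
\end{gather*}
The small parameters are $\delta^2=0.011$ and $(\omega_pR/c)^2=0.07$. Without damping, $\mathcal F\simeq3\times10^{36}\,(t/1\,{\rm s})^2$. At a GW frequency of 10 kHz the factor (\ref{gain}) is $10^{13}$, or about $3\times10^6$ in strain. With damping,
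\begin{equation}
\delta h\simeq4\times10^{-17}\left(\frac{10^5}{Q}\right)^{1/2}\left(\frac{1\,{\rm s}}{t}\right)^{1/2}.\label{num}
\end{equation}

For $Q=10^5$ at 10 kHz, the other noise terms of Section 4 can be smaller than this. We have $T_{\rm eff}=0.4$ mK, while SQUID amplifiers have reached about $15\,\mu$K near this frequency \cite{Falferi}. We also have $\mathcal R=5\,\Omega$, so the electrodes need $\mathcal R_e\ll0.5\,{\rm m}\Omega$. For the rings, assume $\varphi=10^{-4}$, with effective mass $0.1$ kg and resonance $0.8$ kHz for the soft set, and $3$ kg and $16$ kHz for the stiff set. Then (\ref{brown}) contributes about $4\times10^{-19}$ in one second.

The corresponding shear $\sigma=|\omega|\delta h/2$ is $1.3\times10^{-12}\,{\rm s}^{-1}$ in one second and $2\times10^{-16}\,{\rm s}^{-1}$ in one year. Both are below the noiseless estimate $10^{-11}$ of \cite{MJT}. That paper gives no unit for $\sigma$. If it is an inverse length, as the combination $i\omega+\sigma c$ in its field equation suggests, the margin is much larger.

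The ion-crystal protocol of \cite{IKNT} uses squeezing and is not covered by (\ref{tidal}), so we compare numbers directly. For $10^8$ ions it quotes
\[
S_h^{1/2}=2.3\times10^{-22}\,(f/1.6\,{\rm MHz})^{-3/2}\ {\rm Hz}^{-1/2},
\]
where $S_h=(0.1\,{\rm s})\,h_0^2$ and $h_0$ is the one-year reach. This gives $h_0=1.5\times10^{-18}$ at 10 kHz. Scaling up their formula for 150 ions gives a value ten times larger, and we use the smaller one.

Their amplitude $h_0$ refers to linear polarization and a random direction. Our mode responds to two of the five components of $h_{ij}$ and to one sense of rotation, so on average $h^2=\frac25\cdot\frac14\,h_0^2$. For one year and $Q=10^5$, Eq.~(\ref{num}) then gives
\begin{equation}
h_0\simeq2.4\times10^{-20}\qquad\text{at 10 kHz},
\end{equation}
about 60 times better. The plasma remains ahead for any $Q$ above about 30.

The design scales to higher frequencies. Divide all transverse dimensions by $s$, and multiply $B$ by $s$ and $n$ by $s^2$. This leaves $V_0$ and $W$ unchanged, multiplies $\Omega$ and the ring resonances by $s$, and divides (\ref{dh}) by $\sqrt s$. With $s=10$ the advantage at 100 kHz is a factor of about 6. We claim no numerical advantage in the MHz range, and the design does not compete with laser interferometers in their band.

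These figures are projections, as are those of \cite{IKNT}. We have not calculated $Q$. The example holds $1.3\times10^{13}$ electrons in a well 15 kV deep, which is beyond any experiment we know of. The frequencies $\Omega$ and $w_0$ must be stable to about one part in $Q$. A static wall error with the pattern $\cos kz\,e^{2i\phi}$ is amplified by $|w/\omega|\simeq10^4$ and must be cancelled with bias voltages. Finally, the frequency cannot be lowered indefinitely, because it must stay above the resonance of the soft rings and their Brownian noise grows at low frequency.

Within the cold-fluid model, Eqs.~(\ref{wall}), (\ref{kappa}) and (\ref{F}) are exact, and the bound (\ref{tidal}) does not depend on that model. Together they show that a rotating plasma in an elastic pipe can detect a GW with a sensitivity set by its own rotation frequency, beyond the limit that the tidal force imposes on the same charges.

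\end{document}
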